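\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Perturbed sandpiles and annuli]{Perturbed divisible sandpiles and potentials of annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aleksanyan and Shahgholian that the perturbed divisible sandpile on $\Z^d$ $(d\geq 2)$, with mass $n$ at the origin and a fixed threshold $m$, has a spherical scaling limit. The proof consists of two applications of the discrete maximum principle. They compare the odometer with the potentials of two annuli, placed at the inradius and at the outradius of the mass-free region. No regularity, compactness or uniqueness theory is used.

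The error in the scaling limit comes out as $\mathrm{O}(mn^{-1/d})$. Hence the mass becomes uniformly distributed on a sphere whenever $m\to\infty$ and $m=\mathrm{o}(n^{1/d})$. This was previously proved for an unspecified slow growth of $m$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Background}
In \cite{AS}, Aleksanyan and Shahgholian introduced a variant of the divisible sandpile of Levine and Peres \cite{LP}. A site may keep mass up to a threshold $m$, but only until its total emissions exceed a prescribed level; from then on it must pass on everything. A pile of mass $n$ thus spreads into a layer surrounding an empty region. The purpose of the model is to produce a \emph{quadrature surface}, that is, a surface on which a uniform mass has the same exterior potential as the source. The earlier boundary sandpile \cite{AS-BS} deposits its mass on a layer one site thick and does not appear to become round. For a closely related lattice problem, Feldman and Smart \cite{FS} proved that the limit shape has facets.

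The main result of \cite{AS} is that, for a single source and fixed $m$, the rescaled odometer converges to a radial solution of
\begin{equation}\label{pde}
\Delta u=2d\,\big(m\,\mathbb{I}_{\{0<u<1/m\}}-\delta_0\big).
\end{equation}
The proof there establishes directional monotonicity, size estimates, and discrete Lipschitz and $C^{1,1}$ bounds. It then extracts convergent subsequences, passes to the limit in the discontinuous right-hand side, and proves uniqueness for \eqref{pde}. A diagonal argument gives a sphere when $m\to\infty$ slowly enough.

Here we replace all of these steps by one comparison, which we outline ignoring lattice errors. Let $U_r$ be the potential of a unit mass at the origin, minus the potential of the same mass spread with density $m$ over an annulus of inner radius $r$. Let $u$ be the rescaled odometer, and let $r_-\leq r_+$ be the inradius and the outradius, about the origin, of the mass-free region $\{u>1/m\}$. Whatever the shape of this region, the maximum principle gives
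$$
U_{r_-}\leq u\leq U_{r_+}.
$$
At the points where the two radii are attained, this reads
$$
U_{r_-}(r_-)\leq \frac1m\leq U_{r_+}(r_+).
$$
Since $r\mapsto U_r(r)$ is strictly decreasing, $r_-=r_+$ and $u$ is identified.

The closest earlier argument is the proof of \cite[Theorem 1.3]{LP}. Levine and Peres compare the odometer of the divisible sandpile with one explicit function, first on a ball and then on the occupied set, and we use the same two domains. Touching an unknown set by concentric balls from inside and outside is a classical way to characterise spheres in potential theory (cf.\ \cite{Sh}). Our contribution is to apply this to the mass-free region, with annuli as barriers. This removes the difficulty that the right-hand side of \eqref{pde} is not monotone in $u$.

\begin{remark}
It is asked in \cite{AS} how fast $m$ may grow with $n$. We obtain a sphere throughout the range $m\to\infty$, $m=\mathrm{o}(n^{1/d})$. For $m\asymp n^{1/d}$ the annulus is only a bounded number of lattice steps thick, and we make no claim about the limit shape.
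\end{remark}

\subsection{Discrete Laplacian and fundamental solutions}\label{sec-prelim}
We collect the notation and the three classical facts that we use: the maximum principle, Newton's theorem, and the asymptotics of the lattice Green's function. Throughout, $d\geq2$, $B(x,t)$ is the open Euclidean ball, and $\omega=|B(0,1)|$. The symbol $\delta_0$ is the indicator of the origin on a lattice, and the Dirac mass on $\R^d$. A radial function and its profile are denoted by the same letter. For $h>0$ put
$$
\Delta^hf(x)=\frac1{2d\,h^2}\sum_{i=1}^d\big[f(x+he_i)+f(x-he_i)-2f(x)\big].
$$

\noindent\textbf{Discrete maximum principle (DMP):} Let $D\subset h\Z^d$ be finite. If $\Delta^hv\geq0$ on $D$ and $v\leq M$ at the sites outside $D$ adjacent to $D$, then $v\leq M$ on $D$.

\smallskip
Let $G(t)=-\frac2\pi\log t$ for $d=2$, and $G(t)=\frac2{(d-2)\omega}t^{2-d}$ for $d\geq3$. Then $G'(t)=-\frac2\omega t^{1-d}$, and $\Delta G=-2d\,\delta_0$ in $\R^d$. \emph{Newton's theorem} states that the mean of $z\mapsto G(x-z)$ over the sphere $|z|=t$ equals $G(\max\{|x|,t\})$.

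There is a function $g:\Z^d\to\R$, positive if $d\geq3$, such that
\begin{equation}\label{green}
\Delta^1g=-\delta_0,\qquad g(x)=G(x)+\mathrm{O}(|x|^{-d})\quad(x\neq0);
\end{equation}
see \cite[Theorems 4.3.1 and 4.4.4]{LL}. It is the Green's function of simple random walk if $d\geq3$, and a constant minus the potential kernel if $d=2$. In both cases $g>G(\infty)$ everywhere. For large $|x|$, \eqref{green} gives $g(x)\geq G(|x|+1)$. Only finitely many sites remain, so for some $\kappa=\kappa(d)\geq1$ we have $g(x)\geq G(|x|+\kappa)$ on all of $\Z^d$.

Set $G_h(x)=h^{2-d}g(x/h)$ for $d\geq3$, and $G_h(x)=g(x/h)+G(h)$ for $d=2$. Then $\Delta^hG_h=-h^{-d}\delta_0$ on $h\Z^d$, and on this lattice
\begin{equation}\label{green-h}
|G_h(x)-G(x)|\leq C_dh^2|x|^{-d}\quad(x\ne0),\qquad G_h(x)\geq G(|x|+\kappa h).
\end{equation}

\subsection{The model and the main results}
We recall the model of \cite{AS}. Fix $n,m>0$ and put $\tau=n^{2/d}/m$. The state at time $k$ consists of the mass $\mu^{(k)}$ and the odometer $u^{(k)}$, which records the total mass emitted so far by each site of $\Z^d$. Initially $\mu^{(0)}=n\delta_0$ and $u^{(0)}=0$. A site $x$ is \emph{unstable} in two cases:
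\begin{itemize}
\item[(a)] $\mu^{(k)}(x)>m$;
\item[(b)] $0<\mu^{(k)}(x)\leq m$ and $u^{(k)}(x)>\tau$.
\end{itemize}
When $x$ \emph{topples}, it keeps mass $m$ in case (a) and nothing in case (b), and shares the rest equally among its $2d$ neighbours. Toppling a stable site has no effect. One site is toppled at each time, and
\begin{equation}\label{balance}
\mu^{(k)}=n\delta_0+\Delta^1u^{(k)}.
\end{equation}

\begin{definition}[Stabilizing sequence]
A sequence of topplings is \emph{stabilizing} if the increasing limit $u=\lim u^{(k)}$ is finite, and no site is unstable for $u$ and $\mu=n\delta_0+\Delta^1u$.
\end{definition}

The set $V$ of \emph{visited sites} consists of the origin, the sites where $u>0$, and the neighbours of the latter.

\medskip
\noindent\textbf{Main results and organisation of the paper.}
Section \ref{sec-basic} shows that $u$ is well defined. In Section \ref{sec-shape} we build lattice barriers (Lemma \ref{lem-barrier}) and carry out the comparison (Proposition \ref{prop-main}). In Section \ref{sec-limit} we read off the scaling limit for fixed $m$ (Theorem \ref{thm-fixed}), the scaling limit for $m\to\infty$ (Theorem \ref{thm-infty}), and the convergence of the visited set and of the mass (Corollary \ref{cor-shape}). These contain Theorem 4.1, Theorem 4.3 and Remark 4.2 of \cite{AS}, respectively. The appendix contains a one-variable computation. No result of \cite{AS} is assumed.

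\section{Basic properties of the model}\label{sec-basic}

The facts in this section are known from \cite[Section 2]{AS}. To keep the paper self-contained, we derive them from the usual least action argument for sandpiles (cf.\ \cite{FLP}).

\begin{definition}[Super-solutions]
A function $w:\Z^d\to[0,\infty)$ is a \emph{super-solution} if $n\delta_0+\Delta^1w$ is at most $m$ everywhere, and at most $0$ on $\{w>\tau\}$.
\end{definition}

\begin{lem}[Least action]\label{lem-least}
If $w$ is a super-solution, then $u^{(k)}\leq w$ for every sequence of topplings and every $k$.
\end{lem}

\begin{proof}
Otherwise there is a first time at which a toppling, say of $x$, gives $u^{(k+1)}(x)>w(x)$. At the neighbours of $x$ we still have $u^{(k+1)}\leq w$, so \eqref{balance} yields
$$
\mu^{(k+1)}(x)<n\delta_0(x)+\Delta^1w(x).
$$
In case (a) the left side is $m$ and the right side is at most $m$. In case (b) the left side is $0$, and the right side is at most $0$ because $w(x)\geq u^{(k)}(x)>\tau$. Both are contradictions.
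\end{proof}

\begin{prop}[Termination and abelian property]\label{prop-basic}
Stabilizing sequences exist, and all have the same limit $u$. This limit has finite support, and
\begin{equation}\label{mu}
0\leq\mu\leq m,\qquad \mu=m\ \text{ on }\{0<u\leq\tau\},\qquad \mu=0\ \text{ on }\{u>\tau\}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{green}, only finitely many edges $xy$ have $n|g(x)-g(y)|>\min\{m,\tau\}$. Choose $t>G(\infty)$ such that $g>t$ at the ends of all these edges. Then $w=n(g-t)_+$ has finite support, and
$$
n\delta_0+\Delta^1w=\Delta^1\big[n(t-g)_+\big].
$$
The right side is at most $m$, since $n(t-g)_+$ changes by at most $m$ along any edge. It vanishes at $x$ if $w(x)>\tau$, since then $g>t$ at $x$ and at its neighbours. So $w$ is a super-solution, and by Lemma \ref{lem-least} every sequence of topplings has a finite and finitely supported limit $u$.

A site which has just been toppled twice in a row is stable. Take a sequence in which this happens to each site infinitely often. Passing to the limit along these times gives $\mu(x)\leq m$, and $\mu(x)=0$ if $u(x)>\tau$. Hence the sequence is stabilizing. The limit of any stabilizing sequence is a super-solution, so two such limits coincide by Lemma \ref{lem-least}.

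Finally, if $0<u(x)\leq\tau$, then $x$ has toppled, and only by rule (a). Its mass is at least $m$ from its first toppling onwards, so $\mu(x)=m$.
\end{proof}

\section{Analysis of the discrete shapes}\label{sec-shape}

Fix an arbitrary $m_0>0$ and let $m\geq m_0$. From now on $C$ and $c$ are positive constants which depend only on $d$ and $m_0$, and may change from line to line. Put $h=n^{-1/d}$ and $\eta=\sqrt d\,h$, and define on $h\Z^d$
$$
u_h(x)=h^2u(x/h),\qquad\mu_h(x)=\mu(x/h),\qquad K=\{u_h>1/m\}.
$$
Then $\Delta^hu_h=\mu_h-n\delta_0$. By \eqref{mu}, we have $0\le\mu_h\le m$, with $\mu_h=0$ on the \emph{mass-free region} $K$, and $\mu_h=m$ on $\{u_h>0\}\setminus K$.

\subsection{Potentials of annuli}
For $r\geq0$ let
$$
R=R(r)=\Big(r^d+\frac1{m\omega}\Big)^{1/d},\qquad A_r=\{z\in\R^d:\ r\leq|z|<R\},
$$
so that $m|A_r|=1$. Since $R^{d-1}(R-r)\leq R^d-r^d$, we have
\begin{equation}\label{width}
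m(R-r)\leq\omega^{-1}R^{1-d}.
\end{equation}
By Newton's theorem the potential of the annulus is
\begin{equation}\label{P}
P_r(x):=m\int_{A_r}G(x-z)\,dz=md\omega\int_r^RG(\max\{|x|,t\})\,t^{d-1}dt .
\end{equation}
In particular, $P_r$ is constant on $\{|x|\leq r\}$. Set $U_r=G-P_r$. Then $U_r(x)=m\int_{A_r}(G(x)-G(z))_+\,dz$, and Fubini's theorem gives
\begin{equation}\label{U}
U_r(x)=\frac2\omega\int_{|x|}^\infty\min\big\{1,\,m\omega(R^d-t^d)_+\big\}\,t^{1-d}dt .
\end{equation}
Thus $U_r$ decreases strictly on $(0,R]$ and vanishes on $[R,\infty)$. Define
$$
H(r)=m\,U_r(r)\quad(r>0),\qquad r_\infty=(d\omega^2)^{-1/(2d-2)}.
$$
The following facts are checked in Appendix \ref{sec-app} directly from \eqref{P} and \eqref{U}.

\begin{lem}[Dependence on the radius]\label{lem-radial}\leavevmode
\begin{itemize}
\item[\normalfont(i)] If $0\leq r\leq s$, then $0\leq P_r-P_s\leq C(s-r)R(r)^{1-d}$ on $\R^d$.
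\item[\normalfont(ii)] $(r_\infty/R(r))^{2d-2}\leq H(r)\leq(r_\infty/r)^{2d-2}$ for $r>0$.
\item[\normalfont(iii)] $H$ is strictly decreasing and equals $1$ at a unique point $r_m\geq c$. Moreover, $H(r_m-t)\geq1+ct$ and $H(r_m+t)\leq1-ct$ for $0\leq t<c$.
\end{itemize}
\end{lem}

\subsection{Discrete barriers}
To move $U_r$ to the lattice, we replace $G$ by $G_h$ in its definition.

\begin{lem}\label{lem-barrier}
For every $r\geq0$ there is $W_r:h\Z^d\to\R$ such that
\begin{itemize}
\item[\normalfont(i)] $\Delta^hW_r=\nu_r-n\delta_0$ with $0\leq\nu_r\leq m$, where $\nu_r(x)=m$ if $B(x,\eta)\subset A_r$, and $\nu_r(x)=0$ if $B(x,\eta)\cap A_r=\emptyset$;
\item[\normalfont(ii)] $|W_r-(G_h-P_r)|\leq ChR^{1-d}$ on $h\Z^d$.
\end{itemize}
\end{lem}

\begin{proof}
Extend $g$, and with it $G_h$, to $\R^d$ by multilinear interpolation:
$$
g(z)=\sum_{y\in\Z^d}g(y)\,T(z-y),\qquad T(z)=\prod_{i=1}^d(1-|z_i|)_+ .
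$$
Define
$$
W_r(x)=G_h(x)-m\int_{A_r}G_h(x-z)\,dz .
$$
Interpolation commutes with $\Delta^1$, so $\Delta^1g=-T$ on $\R^d$. Hence $\nu_r(x)=mh^{-d}\int_{A_r}T((x-z)/h)\,dz$. This gives (i), because $T$ is a probability density vanishing outside $B(0,\sqrt d)$.

For (ii), note that $g(z)$ is a convex combination of the values of $g$ at the vertices of a unit cube containing $z$, with weights that reproduce affine functions. Since $|D^2G(z)|\leq C|z|^{-d}$, Taylor's formula and \eqref{green} give $|g-G|\leq C|z|^{-d}$ for $|z|\geq2\sqrt d$. For smaller $|z|$, the function $g$ is bounded and $|G|\leq C|z|^{3/2-d}$. Therefore
$$
|g(z)-G(z)|\leq C\min\{|z|^{3/2-d},|z|^{-d}\},\qquad z\neq0.
$$
A sphere $S$ of any centre and radius meets $B(0,t)$ in a set of area at most $Ct^{d-1}$. Splitting $S$ into the pieces where $2^j\leq|z|<2^{j+1}$, we get
$$
\int_S|g-G|\,d\cH^{d-1}\leq C\sum_{j\in\Z}\min\{2^{j/2},2^{-j}\}\leq C.
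$$
As $(G_h-G)(z)=h^{2-d}(g-G)(z/h)$, the integral of $|G_h-G|$ over any sphere is at most $Ch$. Integrating over the spheres $\partial B(x,t)$ with $r<t<R$ bounds the left side of (ii) by $Cmh(R-r)$. It remains to use \eqref{width}.
\end{proof}

\subsection{The size of the mass-free region}
We now carry out the comparison outlined in the introduction.

\begin{prop}\label{prop-main}
There is $c_0=c_0(d,m_0)>0$ such that, whenever $mh\leq c_0$,
\begin{equation}\label{main-est}
|u_h-(G_h-P_{r_m})|\leq Cmh\quad\text{on }h\Z^d,
\end{equation}
and
\begin{equation}\label{core}
B(0,r_m-Cmh)\cap h\Z^d\subset K\subset B(0,r_m+Cmh).
\end{equation}
\end{prop}

\begin{proof}
We take $c_0\leq1$ as small as the argument requires. Note that $h\leq Cmh$ and $mh^d\leq C(mh)^d$. In particular we may assume that $R(r)\geq(m\omega)^{-1/d}\geq2\eta$ for all $r\ge0$.

\smallskip
\textbf{Step 1.} \emph{Comparison at the inradius.}
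Let $x_-$ be a site outside $K$ nearest to the origin. Put $r=(|x_-|-\eta)_+$, $R=R(r)$, and
$$
D=\{x\in h\Z^d:\ |x|\leq R-\eta\}.
$$
Let $x\in D$. If $|x|<|x_-|$, then $x\in K$ and $\mu_h(x)=0$. Otherwise $B(x,\eta)\subset A_r$ and $\nu_r(x)=m$. In both cases $\Delta^h(W_r-u_h)=\nu_r-\mu_h\geq0$ at $x$.

Outside $D$ we have $|x|>R-\eta\geq R/2$. There, both $U_r$ and $|G_h-G|$ are at most $ChR^{1-d}$, by \eqref{U} and \eqref{green-h}. Hence $W_r-u_h\leq W_r\leq ChR^{1-d}$ outside $D$. By DMP, $W_r-u_h\leq ChR^{1-d}$ everywhere, and so
\begin{equation}\label{lower}
u_h\geq G_h-P_r-ChR^{1-d}\quad\text{on }h\Z^d.
\end{equation}

We evaluate this at $x_-$. Let $s=|x_-|+\kappa h$, so that $G_h(x_-)\geq G(s)$ by \eqref{green-h}. Since $0\leq s-r\leq Ch$, Lemma \ref{lem-radial}(i) allows us to replace $P_r(x_-)$ by $P_s(x_-)=P_s(s)$. Thus
$$
1\geq m\,u_h(x_-)\geq H(s)-CmhR^{1-d}.
$$
We also have $R(s)\leq R+s-r\leq CR$, so $R^{1-d}\leq C\sqrt{H(s)}$ by Lemma \ref{lem-radial}(ii). It follows that $H(s)\leq1+Cmh\sqrt{H(s)}$, and hence $H(s)\leq1+Cmh$. By Lemma \ref{lem-radial}(iii), $s\geq r_m-Cmh$, and therefore
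$$
|x_-|\geq r\geq r_m-Cmh\geq c.
$$
This is the first inclusion in \eqref{core}. Together with \eqref{lower} and Lemma \ref{lem-radial}(i), it also gives $u_h\geq G_h-P_{r_m}-Cmh$.

\smallskip
\textbf{Step 2.} \emph{Comparison at the outradius.}
The set $K$ is finite, and it contains the origin by Step 1. Let $x_+$ be a site of $K$ farthest from the origin. It has a neighbour outside $K$, so $|x_+|\geq|x_-|-h\geq c$. This time put $r=|x_+|+\eta$ and
$$
D=\{x\in h\Z^d:\ u_h(x)>0\}.
$$
Let $x\in D$. If $x\in K$, then $B(x,\eta)\cap A_r=\emptyset$ and $\nu_r(x)=0$. Otherwise $\mu_h(x)=m$. In both cases $\Delta^h(u_h-W_r)=\mu_h-\nu_r\geq0$ at $x$.

Outside $D$ we have $u_h=0$ and $|x|\geq|x_-|\geq c$. As $R(r)\geq c$, Lemma \ref{lem-barrier}(ii) and \eqref{green-h} give $u_h-W_r\leq-U_r+Ch\leq Ch$ there. By DMP, $u_h-W_r\leq Ch$ everywhere, and so
\begin{equation}\label{upper}
u_h\leq G_h-P_r+Ch\quad\text{on }h\Z^d.
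\end{equation}

We evaluate this at $x_+$, where $G_h(x_+)\leq G(r)+Ch$ and $P_r(x_+)=P_r(r)$. The result is
$$
1<m\,u_h(x_+)\leq H(r)+Cmh.
$$
By Lemma \ref{lem-radial}(iii), $r\leq r_m+Cmh$, which is the second inclusion in \eqref{core}. Finally, \eqref{upper} and Lemma \ref{lem-radial}(i) give $u_h\leq G_h-P_{r_m}+Cmh$.
\end{proof}

\section{Scaling limits}\label{sec-limit}

As in \cite{AS}, extend $u_h$ to $\R^d$ by making it constant on each cube $\xi+[-\frac h2,\frac h2)^d$, $\xi\in h\Z^d$. Write $R_m=R(r_m)$. By \eqref{U} we have $|\nabla U_{r_m}(x)|\leq C|x|^{1-d}$. Combining this with \eqref{main-est} and \eqref{green-h}, we find that for every $\rho>0$
\begin{equation}\label{rate}
\sup_{|x|\geq\rho}|u_h(x)-U_{r_m}(x)|\leq C_\rho\,mh\qquad\text{if } mh\leq c_0\text{ and }\eta\leq\rho,
\end{equation}
where $C_\rho$ depends only on $\rho$, $d$ and $m_0$.

\begin{theorem}[Scaling limit for fixed $m$]\label{thm-fixed}
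Fix $m>0$. The function $u_0=U_{r_m}$ is non-negative, spherically symmetric, compactly supported, and $C^{1,1}$ outside every neighbourhood of the origin. Moreover,
\begin{itemize}
\item[\normalfont(i)] $u_h\to u_0$ as $n\to\infty$, uniformly outside every neighbourhood of the origin, with error $\mathrm{O}(n^{-1/d})$;
\item[\normalfont(ii)] $\Delta u_0=2d\,m\,\mathbb{I}_{\{0<u_0<1/m\}}-2d\,\delta_0$ in $\R^d$, in the sense of distributions;
\item[\normalfont(iii)] $\nabla u_0=0$ on $\partial\{u_0>0\}=\partial B(0,R_m)$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is \eqref{rate} with $m_0=m$. By \eqref{U}, $u_0$ is positive in $B(0,R_m)$ and zero elsewhere, where we set $u_0(0)=+\infty$. Its radial derivative is Lipschitz on every $[\rho,\infty)$ and vanishes at $R_m$. This gives the regularity and (iii). Since $u_0$ decreases strictly on $(0,R_m]$ and $u_0(r_m)=1/m$, we have
$$
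\{0<u_0<1/m\}=\{r_m<|x|<R_m\}.
$$
Now (ii) follows from $u_0=G-m\,G*\mathbb{I}_{A_{r_m}}$ and $\Delta G=-2d\,\delta_0$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.1(ii)]{AS} the source term is printed as $-\delta_0$. The factor $2d$ is required by conservation of mass, and it is present where the limit equation is restated in the appendix of that paper.
\end{remark}

\begin{theorem}[Scaling limit as $m\to\infty$]\label{thm-infty}
Let $m=F(n)$, where $F$ is any function with $F(n)\to\infty$ and $F(n)=\mathrm{o}(n^{1/d})$. Then
$$
u_h\to\big(G-G(r_\infty)\big)_+\qquad\text{as }n\to\infty,
$$
uniformly outside every neighbourhood of the origin, with error $\mathrm{O}(mn^{-1/d}+m^{-1})$.
\end{theorem}

\begin{proof}
Take $m_0=1$. Lemma \ref{lem-radial}(ii) gives $r_m\leq r_\infty\leq R_m$, and then \eqref{width} gives $R_m-r_m\leq C/m$. By \eqref{P}, $P_{r_m}(x)$ is an average of $G(\max\{|x|,t\})$ over $t\in[r_m,R_m]$. Hence
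\begin{equation}\label{P-lim}
|P_{r_m}(x)-G(\max\{|x|,r_\infty\})|\leq C/m,\qquad x\in\R^d,
\end{equation}
and the claim follows from \eqref{rate}.
\end{proof}

We conclude with the visited set and the mass. In the setting of Theorem \ref{thm-fixed}, let $R_*=R_m$ and let $\lambda$ be the uniform probability measure on $A_{r_m}$. In the setting of Theorem \ref{thm-infty}, let $R_*=r_\infty$ and let $\lambda$ be the uniform probability measure on $\partial B(0,r_\infty)$. By Newton's theorem this sphere is a quadrature surface for the point source.

\begin{cor}[Limit shape and mass]\label{cor-shape}
In both settings, the probability measures with mass $h^d\mu_h(x)$ at $x\in h\Z^d$ converge weakly to $\lambda$. For every $\e>0$ and all large $n$,
$$
B(0,R_*-\e)\cap h\Z^d\subset hV\subset B(0,R_*+3\e).
$$
\end{cor}

\begin{proof}
By \eqref{main-est} and \eqref{P-lim}, the difference between $G_h-u_h$ and the continuous function $G*\lambda$ tends to zero uniformly on $h\Z^d$. Since $\Delta^h(G_h-u_h)=-\mu_h$, summation by parts gives, for $\varphi\in C_0^\infty(\R^d)$,
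$$
h^d\sum\mu_h\varphi=-h^d\sum(G_h-u_h)\Delta^h\varphi\ \longrightarrow\ -\frac1{2d}\int(G*\lambda)\Delta\varphi\,dx=\int\varphi\,d\lambda .
$$

The first inclusion holds because $0\in K$, indeed $K$ contains all sites in a fixed ball by \eqref{core}, and the limit of $u_h$ is bounded below by a positive constant on $B(0,R_*-\e)$.

For the second we use the standard non-degeneracy argument for obstacle problems, as in \cite[Lemma 3.2]{AS}. Suppose that $u_h(x_0)>0$ at a site with $|x_0|\geq R_*+2\e$, and let $D$ be the set of sites in $B(x_0,\e)$ where $u_h>0$. For large $n$, \eqref{core} shows that $D$ is disjoint from $K$. So $v=u_h-m|x-x_0|^2$ satisfies $\Delta^hv=0$ on $D$. As $v(x_0)>0$, DMP gives a site $y\notin D$ adjacent to $D$ with $v(y)>0$. Then $u_h(y)>0$, which forces $|y-x_0|\geq\e$, and hence $u_h(y)>m_0\e^2$. But $|y|\geq R_*$ once $h\le\e$, and $u_h\to0$ uniformly on $\{|x|\geq R_*\}$. So for large $n$ there is no such $x_0$, and $hV\subset B(0,R_*+2\e+h)$.
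\end{proof}

\appendix

\section{The radius of the scaling limit}\label{sec-app}

\begin{proof}[Proof of Lemma \ref{lem-radial}]
Differentiate \eqref{P} in $r>0$, using $R^{d-1}R'=r^{d-1}$:
$$
-\partial_rP_r(x)=md\omega\,r^{d-1}\big[G(\max\{|x|,r\})-G(\max\{|x|,R\})\big].
$$
The bracket lies between $0$ and $\frac2\omega r^{1-d}(R-r)$. By \eqref{width},
$$
0\leq-\partial_rP_r\leq2d\,m(R-r)\leq CR^{1-d}.
$$
Since $R$ increases with $r$, and $P_r(x)$ is continuous at $r=0$, this proves (i).

The substitution $\sigma=m\omega(t^d-r^d)$ in \eqref{U} gives
\begin{equation}\label{H}
H(r)=2r_\infty^{2d-2}\int_0^1(1-\sigma)\Big(r^d+\frac\sigma{m\omega}\Big)^{\frac2d-2}d\sigma .
\end{equation}
Here $r^d\leq r^d+\frac{\sigma}{m\omega}\leq R^d$, and (ii) follows.

As $\frac2d-2\leq-1$, formula \eqref{H} shows that $H$ decreases continuously and strictly from $+\infty$ to $0$. So $r_m$ exists and is unique. It also shows that $H(r)$ increases with $m$, which together with (ii) gives $r_{m_0}\leq r_m\leq r_\infty$. Finally, differentiating \eqref{H},
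$$
-H'(r)\geq(2d-2)\,r_\infty^{2d-2}\,r^{d-1}R^{2-3d}\geq c\qquad\text{for }\ \tfrac12r_{m_0}\leq r\leq2r_\infty .
$$
This completes the proof of (iii).
\end{proof}

\end{document}
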